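\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}

\title{The ball does not minimize Korn's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the ball does not have the smallest Korn constant in any dimension $d\geq 3$: finitely many small, suitably placed spherical cavities lower it. In particular, there are simply connected domains in $\R^3$ with real-analytic boundary whose Korn constant is below the value $56/13$ that Payne and Weinberger found for the ball in 1961. This answers the isoperimetric question for Korn's constant in the negative. We also prove Korn's inequality on the cube with a constant independent of the dimension. It follows that in high dimensions the ball is not a minimizer even among convex domains.
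\end{abstract}

\section{Introduction}

\subsection{Historical background}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. For $u\in H^1(\Omega;\R^d)$, denote by $e(u)$ and $\omega(u)$ the symmetric and skew parts of $\nabla u=(\partial_j u_i)$. \emph{Korn's constant} $K(\Omega)$ is the least number such that
\begin{equation}\label{eq:korn}
\min_{S=-S^T}\int_\Omega|\nabla u-S|^2\leq K(\Omega)\int_\Omega|e(u)|^2
\qquad\text{for all }u\in H^1(\Omega;\R^d).
\end{equation}
The minimum is attained when $S$ is the mean of $\omega(u)$, so this is the ``second case'' of Korn's inequality in the terminology of Friedrichs~\cite{Friedrichs}. The constant is invariant under similarities. We study whether it is smallest for the unit ball $\B\subset\R^d$, and obtain the following answer.

\begin{theorem}\label{thm:main}
Let $d\geq3$.
\begin{enumerate}
\item[(i)] There are distinct points $x_1,\dots,x_J\in\B$ and a constant $c>0$ such that, for all sufficiently small $\varepsilon>0$,
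\begin{equation*}
K\Big(\B\setminus\bigcup_{i=1}^J\overline{B(x_i,\varepsilon)}\Big)\leq K(\B)-c\,\varepsilon^d .
\end{equation*}
In particular, $K(\Omega)<56/13$ for some simply connected $\Omega\subset\R^3$ with real-analytic boundary.
\item[(ii)] The Korn constant of the $d$-dimensional cube is bounded independently of $d$, whereas $K(\B)=\sqrt d+O(1)$. Thus the cube has a smaller constant than the ball for all large $d$.
\end{enumerate}
\end{theorem}

Few Korn constants are known exactly. After the first estimates of Bernstein--Toupin~\cite{BT}, Payne--Weinberger~\cite{PW} solved the associated eigenvalue problem and found $K=4$ for the disk and $K=56/13$ for the ball in $\R^3$. Circular rings were treated by Dafermos~\cite{Dafermos}, and concentric spherical shells by Andreou--Dassios--Polyzos~\cite{ADP}. Horgan's survey~\cite{Horgan} describes these results and their uses in continuum mechanics.

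In the plane the isoperimetric inequality holds. Horgan--Payne~\cite{HP} expressed the Korn constant of a smooth simply connected planar domain through Friedrichs' constant for conjugate harmonic functions, and their formula gives $K\geq4$; see also Costabel--Dauge~\cite{CD}. The corresponding question in space, which goes back to the work of Payne and Weinberger, is whether $K(\Omega)\geq 56/13$. To our knowledge it has not been answered before, and neither has its analogue in any higher dimension.

The closest result to part (ii) that we know of concerns the whole space with a Gaussian weight, where Carrapatoso--Dolbeault--H\'erau--Mischler--Mouhot~\cite{CDHMM} obtained a Korn inequality with a constant independent of $d$.

The boundaries of the domains in part (i) are disconnected. We do not decide whether the ball in $\R^3$ is a minimizer within the smaller class of convex domains, or of Lipschitz domains with connected boundary.

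\subsection{Proof of Theorem~\ref{thm:main}}

Part (i) is Proposition~\ref{prop:holes}. Part (ii) follows from Proposition~\ref{prop:cube} and the value of $K(\B)$ in Corollary~\ref{cor:ball}.

An upper bound on $K$ cannot be obtained from test fields, so we restate it as the positivity of a quadratic form. For $t>1$ and $d\times d$ matrices $F,G$, put
\begin{equation*}
q(F,G)=F:G+t\tr(FG),\qquad Q_\Omega(u,v)=\int_\Omega q(\nabla u,\nabla v),
\end{equation*}
and write $q(F)=q(F,F)$ and $Q_\Omega(u)=Q_\Omega(u,u)$. If $F^s$ and $F^a$ are the symmetric and skew parts of $F$, then
\begin{equation}\label{eq:q}
q(F)=(1+t)|F^s|^2-(t-1)|F^a|^2=2t|F^s|^2-(t-1)|F|^2 .
\end{equation}
The last expression gives the following criterion at once.

\begin{lemma}\label{lem:criterion}
Let $\eta\geq0$. Suppose that every $u\in H^1(\Omega;\R^d)$, after subtraction of a suitable infinitesimal rigid motion $b+Sx$ with $S=-S^T$, satisfies $Q_\Omega(u)\geq\eta\|\nabla u\|_{L^2(\Omega)}^2$. Then
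\begin{equation*}
K(\Omega)\leq\frac{2t}{t-1+\eta}.
\end{equation*}
\end{lemma}

We take $t$ with $2t/(t-1)=K(\B)$. The form $Q_\B$ then vanishes on a finite-dimensional space of extremal fields. A cavity changes the form in two ways: it removes material, and it lets the surrounding field relax. The second effect always works against us, and it is strongest for shear. However, there is a sphere inside $\B$ on which the extremal fields are close to infinitesimally conformal, and on which their rotation is large compared with their dilation. Cavities on this sphere make the form positive. For $d=3$ its radius is $\sqrt{8/11}$.

The leading term in this argument is a polarization tensor in the sense of Eshelby~\cite{Eshelby}, or a topological derivative~\cite{SZ}. Since $q$ is indefinite, we prove the required remainder estimate directly.

For the cube we follow the classical route to Korn's inequality through negative norms~\cite{DL}. The new point is that each test function is required to vanish on at most six of the $2d$ faces, which removes the dependence on $d$.

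\subsection{Structure of the paper}

Section~\ref{sec:holes} treats the perforated ball and Section~\ref{sec:cube} the cube. Appendix~\ref{app} diagonalizes $Q$ inside and outside the unit sphere. We write $\Sp=\partial\B$, $\E=\R^d\setminus\overline\B$ and $r=|x|$. All functions are real-valued, and $d\geq3$ throughout.

\section{The perforated case}\label{sec:holes}

In this section the dimension is fixed, and the positive constants $c,C$ may depend on it. Our aim is the following statement.

\begin{proposition}\label{prop:holes}
There are distinct points $x_1,\dots,x_J\in\B$ such that $\Omega_\varepsilon=\B\setminus\bigcup_i\overline{B(x_i,\varepsilon)}$ satisfies $K(\Omega_\varepsilon)\leq K(\B)-c\varepsilon^d$ for all small $\varepsilon>0$.
\end{proposition}

We first recall the vector spherical harmonics. Let $\mathcal H_k$ be the space of homogeneous harmonic polynomials of degree $k$. For a harmonic function $p$ which is homogeneous of degree $n$, we always write
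\begin{equation*}
m=n+d-2,\qquad \Theta p=r^2\nabla p-(n+m)\,p\,x .
\end{equation*}
Define
\begin{equation*}
\mathcal A_k=\nabla\mathcal H_{k+1},\qquad
\mathcal B_k=\{h\in(\mathcal H_k)^d:\ x\cdot h=0,\ \dv h=0\},\qquad
\mathcal C_k=\Theta\mathcal H_{k-1},
\end{equation*}
where $k\geq0$ in the first case and $k\geq1$ in the other two. The spaces $\mathcal A_1$, $\mathcal B_1$, $\mathcal C_1$ consist of the fields $Gx$ with $G$ symmetric and traceless, skew, and scalar, respectively. The infinitesimal rigid motions form $\mathcal A_0\oplus\mathcal B_1$.

Let $\dot H^1(\E)$ be the completion of $C_c^\infty(\overline\E;\R^d)$ in the norm $\|\nabla u\|_{L^2(\E)}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:diag}
The space $L^2(\Sp;\R^d)$ is the orthogonal sum of the spaces $\mathcal A_k,\mathcal B_k,\mathcal C_k$. Let $u_V$ denote the component of $u|_\Sp$ in one of these spaces $V$. For $t>1$, and for $u\in H^1(\B;\R^d)$ and $u\in\dot H^1(\E)$ respectively,
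\begin{equation}\label{eq:diag}
Q_\B(u)\geq\sum_V\Lambda^-_V\|u_V\|_{L^2(\Sp)}^2,\qquad
Q_\E(u)\geq\sum_V\Lambda^+_V\|u_V\|_{L^2(\Sp)}^2,
\end{equation}
where
\begin{equation*}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
V&\Lambda_V^-&\Lambda_V^+\\ \hline
\mathcal A_k&(1+t)k&(1+t)\dfrac{(d-2)(k+d)+(2-t)k(k+d-1)}{2k+d+t(k+d-1)}\\
\mathcal B_k&k-t&k+d-2+t\\
\mathcal C_{n+1}&(1+t)\dfrac{(n+1)(n+m)-tn(m+1)}{n+m+tn}&(1+t)(m+1)
\end{array}
\end{equation*}
Moreover, for $p\in\mathcal H_n$ the field
\begin{equation}\label{eq:zp}
z_p=\Theta p+\gamma\,(r^2-1)\nabla p,\qquad \gamma=\frac{t\,m(n+m+2)}{2(n+m+tn)},
\end{equation}
satisfies $Q_\B(z_p,v)=\Lambda^-_{\mathcal C_{n+1}}\int_\Sp\Theta p\cdot v$ for every $v\in H^1(\B;\R^d)$.
\end{lemma}

\subsection{The extremal fields of the ball}

For $n\geq1$, the number $\Lambda^-_{\mathcal C_{n+1}}$ has the sign of $t_n-t$, where
\begin{equation*}
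t_n=\frac{(n+1)(n+m)}{n(m+1)}=1+\frac{n^2+m}{n(m+1)}.
\end{equation*}
We have $t_1=2$ and $t_n\to2$ as $n\to\infty$. For $n\geq2$,
\begin{equation}\label{eq:Kn}
\frac{2t_n}{t_n-1}=\frac{2(n+1)(2n+d-2)}{n^2+n+d-2}=4+\frac{2(d-2)}{3+(n-1)+\frac{d}{n-1}} .
\end{equation}
Hence $\min_n t_n\in(1,2)$, and the minimum is attained exactly when
\begin{equation}\label{eq:extremal}
(n-1)(n-2)\leq d\leq n(n-1).
\end{equation}

\begin{definition}
A degree $n$ is \emph{extremal} if it satisfies \eqref{eq:extremal}. For the rest of this section we fix $t=\min_nt_n$. We let $\mathcal Z$ be the span of the fields $z_p$ with $p\in\mathcal H_n$ and $n$ extremal, normed by $\|z\|=\|z\|_{L^2(\Sp)}$.
\end{definition}

The smallest extremal degree $n_0$ is at least $3$. It is the only one unless $d=n_0(n_0-1)$, in which case $n_0+1$ is extremal too. By Lemma~\ref{lem:diag},
\begin{equation}\label{eq:kernel}
Q_\B(z,v)=0\qquad\text{for all }z\in\mathcal Z,\ v\in H^1(\B;\R^d).
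\end{equation}
We call a field \emph{reduced} if its trace on $\Sp$ is orthogonal to $\mathcal A_0$, to $\mathcal B_1$, and to $\mathcal C_{n+1}$ for each extremal $n$.

\begin{corollary}\label{cor:ball}
We have $K(\B)=2t/(t-1)$. This equals $56/13$ for $d=3$, and is $\sqrt d+O(1)$ as $d\to\infty$. Furthermore,
\begin{align}
Q_\B(v)&\geq c\|\nabla v\|^2_{L^2(\B)}&&\text{for every reduced }v\in H^1(\B;\R^d),\label{eq:coer-in}\\
Q_\E(v)&\geq c\|\nabla v\|^2_{L^2(\E)}&&\text{for every }v\in\dot H^1(\E).\label{eq:coer-out}
\end{align}
\end{corollary}

\begin{proof}
The only negative number among the $\Lambda_V^-$ belongs to $\mathcal B_1$, and that component can be removed by subtracting a rigid motion. Lemma~\ref{lem:criterion} gives $K(\B)\leq2t/(t-1)$. A nonzero $z\in\mathcal Z$ has trace orthogonal to $\mathcal B_1$, so $\int_\B\omega(z)=0$ by the divergence theorem. Since $Q_\B(z)=0$, equality follows from \eqref{eq:q}. The stated values come from \eqref{eq:Kn}, with $n=3$ and with $n=\sqrt d+O(1)$.

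For $t'>t$, let $q'$ be the form with parameter $t'$. Then
\begin{equation*}
q(F)=\Big(1-\frac t{t'}\Big)|F|^2+\frac t{t'}\,q'(F).
\end{equation*}
Choose $t'\in(t,2)$ smaller than $t_n$ for all non-extremal $n\geq 1$, which is possible because $t_n\to2$. By Lemma~\ref{lem:diag} with parameter $t'$, the integral of $q'(\nabla v)$ is nonnegative in both \eqref{eq:coer-in} and \eqref{eq:coer-out}. Both inequalities therefore hold with $c=1-t/t'$.
\end{proof}

For $d=3$ the value of $K(\B)$ is the result of~\cite{PW}.

\subsection{The gain from one cavity}

Write a matrix as $F=F^0+F^a+\frac1d(\tr F)I$, with $F^0$ symmetric and traceless. The three summands are orthogonal, and on them $q$ has the eigenvalues $1+t$, $1-t$ and $1+t$. Let $a$ be the quadratic form which has on the same subspaces the eigenvalues
\begin{equation*}
\Lambda^+_{\mathcal A_1}=(1+t)\frac{(d-1)(d+2)-td}{d+2+td},\qquad
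\Lambda^+_{\mathcal B_1}=d-1+t,\qquad
\Lambda^+_{\mathcal C_1}=(1+t)(d-1).
\end{equation*}
All $\Lambda_V^+$ are positive, and $\int_\Sp|Gx|^2=|\B|\,|G|^2$. Thus \eqref{eq:diag} gives
\begin{equation}\label{eq:a}
Q_\E(v)\geq|\B|\,a(G)\qquad\text{if the part of degree one of $v|_\Sp$ is $Gx$.}
\end{equation}

We will see that a cavity at a point where an extremal field has gradient $F$ adds, per unit volume and to leading order, at least
\begin{equation}\label{eq:Gamma-def}
\Gamma(F)=\min_G\big[a(G)-2q(F,G)-q(F)\big]
\end{equation}
to the form. On a subspace where $q$ and $a$ have the eigenvalues $\mu$ and $\Lambda$, the form $\Gamma$ has the eigenvalue $-\mu-\mu^2/\Lambda$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma(F)=\frac{d(t-1)}{d-1+t}|F^a|^2-\frac{1+t}{d-1}(\tr F)^2-(1+t)\,\sigma\,|F^0|^2,
\qquad \sigma=\frac{d(d+2)}{(d-1)(d+2)-td}.
\end{equation}
Since $t<2$, we have $0<\sigma\leq\frac{d}{d-2}\cdot\frac{d+2}{d+1}$. In particular
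\begin{equation}\label{eq:sigma}
\sigma\leq\tfrac{15}{4}\quad\text{if }d=3,\qquad \sigma\leq\tfrac{12}{5}\quad\text{if }d\geq4.
\end{equation}

For an extremal degree $n$ we have $n+m+tn=(n+m)(n+m+2)/(m+1)$, so the coefficient in \eqref{eq:zp} becomes
\begin{equation*}
\gamma=\gamma_n=\frac{(n+1)m}{2n}.
\end{equation*}
Define $\rho\in(0,1)$ by $\rho^2=\gamma_{n_0}/(1+\gamma_{n_0})$. The next lemma is the main step.

\begin{lemma}\label{lem:gain}
For every nonzero $z\in\mathcal Z$, the mean of $\Gamma(\nabla z)$ over the sphere $|x|=\rho$ is positive.
\end{lemma}

\begin{proof}
Fields coming from two consecutive degrees have opposite parity, so their cross term has mean zero. We may thus assume that $z=z_p$, where $p\in\mathcal H_n$, $n$ is extremal, and $p^2$ has mean one on $\Sp$. Then $x\cdot\nabla p=np$. The means of $|\nabla p|^2$ and $|\nabla^2p|^2$ on $\Sp$ are
\begin{equation*}
n(n+m)\qquad\text{and}\qquad n(n-1)(n+m)(n+m-2);
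\end{equation*}
the second follows by applying the first to the derivatives of $p$. Consequently, the matrices
\begin{equation*}
P^\pm=\nabla p\otimes x\pm x\otimes\nabla p
\end{equation*}
have mean squares $2n(2n+m)$ and $2nm$ on $\Sp$, for the signs $+$ and $-$ respectively.

Differentiating $z=((1+\gamma_n)r^2-\gamma_n)\nabla p-(n+m)px$ gives
\begin{equation}\label{eq:gradz}
\nabla z=AP^++WP^-+\big((1+\gamma_n)r^2-\gamma_n\big)\nabla^2p-(n+m)pI,
\qquad \dv z=-m(m+1)p,
\end{equation}
where
\begin{equation*}
A=1+\gamma_n-\frac{n+m}2=\frac{\delta}{2n},\qquad
W=1+\gamma_n+\frac{n+m}2=\frac{(1+t)(m+1)}2,
\end{equation*}
and $\delta=d-(n-1)(n-2)$. By \eqref{eq:extremal},
\begin{equation}\label{eq:delta}
0\leq\delta\leq2(n-1),\qquad m=n(n-2)+\delta\leq n^2-2 .
\end{equation}

Write the mean of $|(\nabla z)^0|^2$ over $|x|=\rho$ as $\beta\, m(m+1)^2\rho^{2n}$. By \eqref{eq:Gamma} and \eqref{eq:gradz}, the mean of $\Gamma(\nabla z)$ is $(1+t)m(m+1)^2\rho^{2n}$ times
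\begin{equation*}
\frac{d(1+t)}{2(d-1+t)}\,n(t-1)-\frac m{d-1}-\sigma\beta .
\end{equation*}
The first fraction is at least one, because $(d-2)(t-1)\geq0$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\frac{n^2+m}{m+1}-\frac m{d-1}-\sigma\beta>0 .
\end{equation}

We claim that $\beta\leq1/8$. If $n=n_0$, the coefficient of $\nabla^2p$ in \eqref{eq:gradz} vanishes at $r=\rho$, and $(\nabla z)^0$ is the traceless part of $AP^+$. Using \eqref{eq:delta} and $n\geq3$, we get
\begin{equation*}
\beta\leq\frac{2n(2n+m)A^2}{m(m+1)^2}
=A\cdot\frac{2n+m}{m}\cdot\frac{\delta}{(m+1)^2}
\leq\frac{n-1}{n}\cdot\frac{n}{n-2}\cdot\frac{\delta}{(\delta+4)^2}\leq\frac2{16}.
\end{equation*}
If $n=n_0+1$, then $d=n_0(n_0-1)$, so $\delta=A=0$ and $m=n(n-2)$ with $n\geq4$. In this case
\begin{equation*}
\gamma_n-\gamma_{n_0}=\frac1{n_0},\qquad n_0\gamma_{n_0}=\frac{(n_0+1)(n_0^2-2)}2\geq14 .
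\end{equation*}
The coefficient of $\nabla^2p$ at $r=\rho$ is $\rho^2(1-\gamma_n/\gamma_{n_0})$, which has modulus at most $\rho^2/14$. Hence
\begin{equation*}
\beta\leq\frac1{196}\cdot\frac{n(n-1)}{m}\cdot\frac{(n+m)(n+m-2)}{(m+1)^2}\leq\frac1{196}\cdot\frac32\cdot4<\frac18 ,
\end{equation*}
and the claim is proved.

If $d=3$, then $n=3$ and $m=4$. By \eqref{eq:sigma}, the left side of \eqref{eq:goal} is at least
\begin{equation*}
\frac{13}5-2-\frac{15}{32}=\frac{21}{160}.
\end{equation*}
Now let $d\geq4$. The first term in \eqref{eq:goal} is at least $2$, since $m\leq n^2-2$. Moreover $\frac m{d-1}=1+\frac{n-1}{d-1}\leq\frac53$. This is clear for $n=3$, and for $n\geq4$ it follows from $d-1\geq2(n-1)-1$. The left side of \eqref{eq:goal} is thus at least
\begin{equation*}
2-\frac53-\frac3{10}=\frac1{30}.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:points}
There are distinct points $x_1,\dots,x_J$ on the sphere $|x|=\rho$ and $c_0>0$ such that
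\begin{equation*}
\sum_{i=1}^J\Gamma(\nabla z(x_i))\geq2c_0\|z\|^2\qquad\text{for all }z\in\mathcal Z.
\end{equation*}
\end{corollary}

\begin{proof}
Take an equidistributed sequence of distinct points on this sphere. The quadratic forms $J^{-1}\sum_{i\leq J}\Gamma(\nabla z(x_i))$ on the finite-dimensional space $\mathcal Z$ converge to the mean in Lemma~\ref{lem:gain}. They are therefore positive definite for large $J$.
\end{proof}

\begin{remark}
For $d=3$ we have $\rho^2=8/11$, and $\Gamma(\nabla z)$ is a polynomial of degree six. The points of any spherical $6$-design, scaled by $\rho$, can then be used.
\end{remark}

\subsection{Control of the remainder}

Fix the points of Corollary~\ref{cor:points}. From now on constants may depend on them, but not on $\varepsilon$. Put $B_i=B(x_i,\varepsilon)$ and $E_i=\R^d\setminus\overline{B_i}$. We take $\varepsilon<1$ so small that the closed balls of radius $\sqrt\varepsilon$ about the $x_i$ are disjoint and contained in $\B$.

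\begin{lemma}\label{lem:remainder}
Let $0<\theta<1$. There is $c>0$ such that the following holds for all small $\varepsilon$. Let $v\in H^1(\Omega_\varepsilon;\R^d)$ be reduced, extend it harmonically into each $B_i$, and let $G_i$ be the mean of $\nabla v$ over $B_i$. Then
\begin{equation*}
Q_{\Omega_\varepsilon}(v)\geq\theta\sum_{i=1}^J|B_i|\,a(G_i)+c\|\nabla v\|_{L^2(\B)}^2 .
\end{equation*}
\end{lemma}

\begin{proof}
We use the IMS localization formula~\cite{CFKS} with logarithmic cutoffs. Let
\begin{equation*}
\phi_i(x)=\pi\,\frac{\log(|x-x_i|/\varepsilon)}{|\log\varepsilon|}\qquad\text{for }\varepsilon\leq|x-x_i|\leq\sqrt\varepsilon,
\end{equation*}
extended by $0$ inside this shell and by $\pi/2$ outside it. Set $\chi_i=\cos\phi_i$ for $1\leq i\leq J$, and $\chi_0=\prod_i\sin\phi_i$. Then $\sum_{i\geq0}\chi_i^2=1$, so $\sum_{i\geq 0}\chi_i\nabla\chi_i=0$. For every quadratic form $b$ on matrices this gives
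\begin{equation}\label{eq:IMS}
\sum_{i=0}^Jb\big(\nabla(\chi_iv)\big)=b(\nabla v)+\sum_{i=0}^Jb(v\otimes\nabla\chi_i).
\end{equation}

The field $\chi_0v$ is reduced and vanishes in the cavities. For $i\geq1$, the field $\chi_iv$, extended by zero, has compact support and agrees with $v$ on $\partial B_i$. Put
\begin{equation*}
\mathcal E=\sum_{i=0}^JQ_{\Omega_\varepsilon}(\chi_iv)=Q_\B(\chi_0v)+\sum_{i=1}^JQ_{E_i}(\chi_iv).
\end{equation*}
The inequality \eqref{eq:coer-out} is invariant under translations and dilations. Together with \eqref{eq:coer-in}, and with \eqref{eq:IMS} for $b=|\cdot|^2$, it yields
\begin{equation*}
\mathcal E\geq c\sum_{i=0}^J\|\nabla(\chi_iv)\|^2_{L^2(\Omega_\varepsilon)}\geq c\|\nabla v\|_{L^2(\Omega_\varepsilon)}^2 .
\end{equation*}
The interior and exterior harmonic extensions of a normalized spherical harmonic of degree $k$ have Dirichlet energies $k$ and $k+d-2$. By Dirichlet's principle, $\|\nabla v\|_{L^2(B_i)}\leq\|\nabla(\chi_iv)\|_{L^2(E_i)}$. As $v$ has mean zero on $\Sp$, Poincar\'e's inequality now gives
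\begin{equation}\label{eq:E1}
\|v\|_{H^1(\B)}^2\leq C\mathcal E .
\end{equation}

Since $v$ is harmonic in $B_i$, the part of degree one of its trace on $\partial B_i$ is $G_i(x-x_i)$. Rescaling \eqref{eq:a}, and using $Q_\B(\chi_0v)\geq0$, we obtain
\begin{equation}\label{eq:E2}
\mathcal E\geq\sum_{i=1}^J|B_i|\,a(G_i).
\end{equation}

Finally, we apply \eqref{eq:IMS} with $b=q$. Hardy's inequality, which is available because $d\geq3$, and \eqref{eq:E1} show that
\begin{equation*}
|\mathcal E-Q_{\Omega_\varepsilon}(v)|\leq\frac{C}{|\log\varepsilon|^2}\sum_{i=1}^J\int_\B\frac{|v|^2}{|x-x_i|^2}
\leq\frac{C\|v\|_{H^1(\B)}^2}{|\log\varepsilon|^2}\leq\frac{C\mathcal E}{|\log\varepsilon|^2}.
\end{equation*}
For small $\varepsilon$ we thus have $Q_{\Omega_\varepsilon}(v)\geq\theta\mathcal E+\frac{1-\theta}2\mathcal E$. Bound the first term by \eqref{eq:E2} and the second by \eqref{eq:E1}.
\end{proof}

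\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:holes}]
Let $\Gamma_\theta$ be defined by \eqref{eq:Gamma-def} with $\theta a$ in place of $a$. Its eigenvalues are $-\mu-\mu^2/(\theta\Lambda)$, so $\Gamma_\theta\to\Gamma$ as $\theta\to1$. By Corollary~\ref{cor:points} we can fix $\theta\in(0,1)$ such that
\begin{equation}\label{eq:theta}
\sum_{i=1}^J\Gamma_\theta(\nabla z(x_i))\geq c_0\|z\|^2\qquad\text{for all }z\in\mathcal Z .
\end{equation}

Let $u\in H^1(\Omega_\varepsilon;\R^d)$, and recall that $z_p$ has trace $\Theta p$ on $\Sp$. After subtracting a rigid motion we can therefore write $u=z+v$, with $z\in\mathcal Z$ and $v$ reduced. Extend $v$ as in Lemma~\ref{lem:remainder}. By \eqref{eq:kernel}, both $Q_\B(z)$ and $Q_\B(z,v)$ vanish. Hence
\begin{equation*}
Q_{\Omega_\varepsilon}(u)=Q_{\Omega_\varepsilon}(v)-\sum_{i=1}^J\int_{B_i}\big[2q(\nabla z,\nabla v)+q(\nabla z)\big].
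\end{equation*}

Put $F_i=\nabla z(x_i)$ and $N=\varepsilon^d\|z\|^2+\|\nabla v\|^2_{L^2(\B)}$. On $B_i$ we have $|\nabla z-F_i|\leq C\varepsilon\|z\|$. By the Cauchy--Schwarz inequality, replacing $\nabla z$ by $F_i$ in the integrals makes an error of at most $C\varepsilon N$. Lemma~\ref{lem:remainder} and \eqref{eq:theta} now give
\begin{align*}
Q_{\Omega_\varepsilon}(u)
&\geq|\B|\,\varepsilon^d\sum_{i=1}^J\big[\theta a(G_i)-2q(F_i,G_i)-q(F_i)\big]+c\|\nabla v\|^2_{L^2(\B)}-C\varepsilon N\\
&\geq c_0|\B|\,\varepsilon^d\|z\|^2+c\|\nabla v\|^2_{L^2(\B)}-C\varepsilon N .
\end{align*}
For small $\varepsilon$ this is at least a fixed positive multiple of $N$. Since $\varepsilon^d\|\nabla u\|_{L^2(\Omega_\varepsilon)}^2\leq CN$, Lemma~\ref{lem:criterion} applies with $\eta=c_1\varepsilon^d$ for some $c_1>0$. We conclude that
\begin{equation*}
K(\Omega_\varepsilon)\leq\frac{2t}{t-1+c_1\varepsilon^d}\leq K(\B)-c\,\varepsilon^d.\qedhere
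\end{equation*}
\end{proof}

\section{The convex case}\label{sec:cube}

We now turn to the cube $D=(0,\pi)^d$. In this section $\|\cdot\|$ is the $L^2$ norm, and no constant depends on $d$.

\begin{proposition}\label{prop:cube}
There is an absolute constant $C_0$ such that $K(D)\leq1+4C_0^2$ for all $d\geq3$.
\end{proposition}

For $T\subset\{1,\dots,d\}$, let $V_T$ be the space of functions in $H^1(D)$ that vanish on the faces $x_k=0$ and $x_k=\pi$ for every $k\in T$. For a multi-index $\nu$ with nonnegative entries, let $c_\nu$ be the $L^2$-normalized product of the functions $\cos\nu_kx_k$. If $\nu_j\geq1$, let $s_{\nu,j}$ be the same product with the $j$-th cosine replaced by a sine. We write $|\nu|$ for the Euclidean length. For $f\in L^2(D)$, define
\begin{equation*}
[f]_j=\sup\Big\{\int_Df\,\partial_j\varphi:\ \varphi\in V_{\{j\}},\ \|\nabla\varphi\|\leq1\Big\}.
\end{equation*}

\begin{lemma}\label{lem:negative}
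For every $f\in L^2(D)$ we have $\sum_{j=1}^d[f]_j^2\leq\|f\|^2$.
\end{lemma}

\begin{proof}
Write $f=\sum f_\nu c_\nu$. A function $\varphi\in V_{\{j\}}$ has an expansion $\sum\varphi_\nu s_{\nu,j}$, for which $\|\nabla\varphi\|^2=\sum|\nu|^2\varphi_\nu^2$ and $\int_D f\,\partial_j\varphi=\sum\nu_jf_\nu\varphi_\nu$. Hence $[f]_j^2\leq\sum_{\nu\neq0}\nu_j^2|\nu|^{-2}f_\nu^2$. Now sum over $j$.
\end{proof}

We use Bogovski\u\i's theorem~\cite{Bogovskii} in the following form. If $U$ is a bounded Lipschitz domain and $g\in L^2(U)$ has mean zero, then $g=\dv\psi$ for a vector field $\psi\in H^1_0(U)$ with $\|\nabla\psi\|\leq C(U)\|g\|$. Let $\Sigma=(0,\pi)^2$. We choose $C_0$ to be an admissible constant for $\Sigma$ and for all the three-dimensional boxes $\Sigma\times(0,\ell)$ with $\pi\leq\ell\leq2\pi$. One constant serves for all these boxes, as is seen by rescaling the third variable and the third component of $\psi$.

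\begin{lemma}\label{lem:div}
Let $i\neq j$, and let $g\in L^2(D)$ have mean zero. There is a field $\varphi=(\varphi_1,\dots,\varphi_d)$ with
\begin{equation*}
\dv\varphi=g,\qquad\|\nabla\varphi\|\leq C_0\|g\|,\qquad\varphi_k\in V_{\{i,j,k\}}\quad\text{for all }k.
\end{equation*}
\end{lemma}

\begin{proof}
We may take $(i,j)=(1,2)$. Write $x=(y,x')$ with $y\in\Sigma$, and expand $g=\sum_\nu g_\nu(y)c_\nu(x')$, where now $\nu=(\nu_3,\dots,\nu_d)$. We first find $a_\nu\in H^1_0(\Sigma;\R^2)$ and $b_\nu\in H_0^1(\Sigma)$ such that, with $\kappa=|\nu|$,
\begin{equation}\label{eq:mode}
\dv a_\nu+\kappa b_\nu=g_\nu,\qquad
\|\nabla a_\nu\|^2+\|\nabla b_\nu\|^2+\kappa^2\big(\|a_\nu\|^2+\|b_\nu\|^2\big)\leq C_0^2\|g_\nu\|^2 .
\end{equation}

For $\nu=0$ the function $g_0$ has mean zero. We take $b_0=0$ and apply Bogovski\u\i's theorem on $\Sigma$.

For $\nu\neq0$ we have $\kappa\geq1$, so $\ell=\pi\lceil\kappa\rceil/\kappa$ lies in $[\pi,2\pi]$. Since $\kappa\ell\in\pi\mathbb Z$, the function $\sqrt{2/\ell}\,g_\nu(y)\cos\kappa s$ has mean zero and norm $\|g_\nu\|$ on $\Sigma\times(0,\ell)$. Let $\psi$ be the corresponding field from Bogovski\u\i's theorem, and set
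\begin{equation*}
a_\nu=\sqrt{2/\ell}\int_0^\ell(\psi_1,\psi_2)\cos\kappa s\,ds,\qquad
b_\nu=\sqrt{2/\ell}\int_0^\ell\psi_3\sin\kappa s\,ds .
\end{equation*}
Integration by parts in $s$ gives the identity in \eqref{eq:mode}. It also shows that $-\kappa a_\nu$ and $\kappa b_\nu$ are Fourier coefficients of $\partial_s(\psi_1,\psi_2)$ and $\partial_s\psi_3$. The estimate in \eqref{eq:mode} then follows from Bessel's inequality.

Now define
\begin{equation*}
(\varphi_1,\varphi_2)=\sum_\nu a_\nu(y)c_\nu(x'),\qquad
\varphi_k=\sum_{\nu:\,\nu_k\geq1}\frac{\nu_k}{|\nu|}\,b_\nu(y)s_{\nu,k}(x')\quad(k\geq3).
\end{equation*}
By orthogonality, $\|\nabla\varphi\|^2$ is the sum over $\nu$ of the left sides of the estimates in \eqref{eq:mode}. The series therefore converge in the required spaces, and $\|\nabla\varphi\|\leq C_0\|g\|$. Finally, $\dv\varphi=\sum_\nu(\dv a_\nu+|\nu|b_\nu)c_\nu=g$.
\end{proof}

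\begin{proof}[Proof of Proposition~\ref{prop:cube}]
By density it suffices to consider $u$ smooth on $\overline D$. We may assume that $\omega=\omega(u)$ has mean zero. Write $e=e(u)$, and recall the identity
\begin{equation*}
\partial_k\omega_{ij}=\partial_je_{ik}-\partial_ie_{jk}.
\end{equation*}
Fix $i\neq j$ and apply Lemma~\ref{lem:div} to $g=\omega_{ij}$. Because $\varphi_k\in V_{\{i,j,k\}}$, we can integrate by parts in $x_k$, $x_j$ and $x_i$ without boundary terms:
\begin{equation*}
\|\omega_{ij}\|^2=-\sum_k\int_D\varphi_k\,\partial_k\omega_{ij}
=\sum_k\int_D\big(e_{ik}\,\partial_j\varphi_k-e_{jk}\,\partial_i\varphi_k\big).
\end{equation*}
Put $\alpha_{ij}=(\sum_k[e_{ik}]_j^2)^{1/2}$. The right side is at most $(\alpha_{ij}+\alpha_{ji})\|\nabla\varphi\|$, and so $\|\omega_{ij}\|\leq C_0(\alpha_{ij}+\alpha_{ji})$. Squaring, summing, and using Lemma~\ref{lem:negative}, we arrive at
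\begin{equation*}
\|\omega\|^2\leq4C_0^2\sum_{i,k}\sum_j[e_{ik}]_j^2\leq4C_0^2\|e\|^2 .
\end{equation*}
Since $\|\nabla u\|^2=\|e\|^2+\|\omega\|^2$, the proposition follows.
\end{proof}

\appendix

\section{Auxiliary lemmas}\label{app}

Here we prove Lemma~\ref{lem:diag}. Consider the operator
\begin{equation*}
Lu=\nabla(x\cdot u)-u-x\dv u,\qquad\text{that is,}\qquad (Lu)_j=\sum_i(x_i\partial_j-x_j\partial_i)u_i .
\end{equation*}
The second formula shows that $Lu|_\Sp$ depends only on $u|_\Sp$, and that $L$ is symmetric in $L^2(\Sp;\R^d)$.

Let $p$ be harmonic in $\R^d\setminus\{0\}$ and homogeneous of degree $n$, where $n$ may be negative. Then $\Delta(r^2\nabla p)=2(n+m)\nabla p$ and $\Delta(px)=2\nabla p$. Together with Euler's identity, this gives
\begin{equation}\label{eq:Theta}
\Delta\Theta p=0,\qquad x\cdot\Theta p=-mr^2p,\qquad
\dv\Theta p=-m(n+m+2)p,\qquad L\Theta p=-(m+1)\Theta p .
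\end{equation}

\begin{lemma}\label{lem:split}
For $k\geq1$ we have the orthogonal decomposition $(\mathcal H_k)^d=\mathcal A_k\oplus\mathcal B_k\oplus\mathcal C_k$, and $(\mathcal H_0)^d=\mathcal A_0$. The operator $L$ acts on $\mathcal A_k$, $\mathcal B_k$ and $\mathcal C_k$ as multiplication by $k$, $-1$ and $-(k+d-2)$, respectively.
\end{lemma}

\begin{proof}
The eigenvalues follow from the definition of $L$ and from \eqref{eq:Theta}. They are distinct, so the three spaces are orthogonal. Let $h\in(\mathcal H_k)^d$ with $k\geq1$. Since $\dv h\in\mathcal H_{k-1}$, by \eqref{eq:Theta} we can subtract an element of $\mathcal C_k$ so that $\dv h=0$. Then $x\cdot h\in\mathcal H_{k+1}$, and $h-\nabla(x\cdot h)/(k+1)$ belongs to $\mathcal B_k$.
\end{proof}

The Euler--Lagrange system of $Q$ and its boundary operator on $\Sp$ are
\begin{equation}\label{eq:system}
\Delta w+t\nabla\dv w=0,\qquad
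Tw=(\nabla w+t\nabla w^T)x=\partial_rw+tLw+t\,x\dv w .
\end{equation}
For a solution $w$ of finite energy in $\B$ or in $\E$, smooth up to $\Sp$, integration by parts gives
\begin{equation}\label{eq:green}
Q_\B(w,v)=\int_\Sp Tw\cdot v,\qquad Q_\E(w,v)=-\int_\Sp Tw\cdot v,
\end{equation}
for $v\in H^1(\B;\R^d)$ and $v\in\dot H^1(\E)$ respectively.

\begin{lemma}\label{lem:solutions}
Let $h$ belong to one of the spaces $V=\mathcal A_k,\mathcal B_k,\mathcal C_k$. There are solutions $w^-\in H^1(\B;\R^d)$ and $w^+\in\dot H^1(\E)$ of the system in \eqref{eq:system}, smooth up to $\Sp$, such that on $\Sp$
\begin{equation*}
w^\pm=h,\qquad Tw^-=\Lambda_V^-h,\qquad -Tw^+=\Lambda_V^+h .
\end{equation*}
If $h=\Theta p\in\mathcal C_k$, then $w^-=z_p$.
\end{lemma}

\begin{proof}
For $h$ in $\mathcal A_k$ or $\mathcal B_k$ we take $w^-=h$. For $h$ in $\mathcal B_k$ or $\mathcal C_k$ we take $w^+=r^{2-d-2k}h$. These fields are harmonic and divergence free; in the last case this is because $r^{-2n-d}\Theta p=\nabla(r^{2-d-2n}p)$. On $\Sp$ their radial derivatives are $kh$ and $-(k+d-2)h$. Lemma~\ref{lem:split} then gives four of the six entries of the table.

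For the other two, let $p$ be homogeneous and harmonic of degree $n$, with $n+m+tn\neq0$, and define $z_p$ by \eqref{eq:zp}. By \eqref{eq:Theta} and the choice of $\gamma$,
\begin{equation*}
\Delta z_p=2(n+m)\gamma\nabla p,\qquad
t\dv z_p=t\big(2n\gamma-m(n+m+2)\big)p=-2(n+m)\gamma p .
\end{equation*}
So $z_p$ solves the system. On $\Sp$ we have $z_p=\Theta p$ and $\partial_rz_p=(n+1)\Theta p+2\gamma\nabla p$, and therefore
\begin{equation}\label{eq:Tz}
Tz_p=\big(n+1-t(m+1)+2\gamma\big)\Theta p=(1+t)\frac{(n+1)(n+m)-tn(m+1)}{n+m+tn}\,\Theta p .
\end{equation}
Taking $p\in\mathcal H_n$ gives $\Lambda^-_{\mathcal C_{n+1}}$.

It remains to treat $h=\nabla f$ in $\E$, where $f\in\mathcal H_{k+1}$. Take the Kelvin transform $p=r^{-2k-d}f$. Then $n=-(k+d-1)$, $m=-(k+1)$ and $\Theta p=r^{2-d-2k}\nabla f$. The field $w^+=z_p$ has trace $h$. It is $O(r^{2-d})$ at infinity, with gradient $O(r^{1-d})$, so it belongs to $\dot H^1(\E)$. By \eqref{eq:Tz},
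\begin{equation*}
-Tw^+=(1+t)\frac{(k+d-2)(2k+d)-tk(k+d-1)}{2k+d+t(k+d-1)}\,h .
\end{equation*}
This is $\Lambda^+_{\mathcal A_k}h$, since $(k+d-2)(2k+d)-2k(k+d-1)=(d-2)(k+d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
The decomposition of $L^2(\Sp;\R^d)$ follows from Lemma~\ref{lem:split}. The assertion about $z_p$ follows from Lemma~\ref{lem:solutions} and \eqref{eq:green}.

To prove \eqref{eq:diag}, let $U$ be $\B$ or $\E$. Suppose first that only finitely many of the $u_V$ are nonzero. Let $w$ be the sum of the corresponding solutions from Lemma~\ref{lem:solutions}, so that $u_0=u-w$ has zero trace. By \eqref{eq:green} we have $Q_U(w,u_0)=0$, and $Q_U(w)$ equals the right side of \eqref{eq:diag}. Two integrations by parts give
\begin{equation*}
Q_U(u_0)=\int_U\big(|\nabla u_0|^2+t(\dv u_0)^2\big)\geq0 .
\end{equation*}
This proves \eqref{eq:diag} for such $u$.

For general $u$, subtract the harmonic extension to $U$ of the part of $u|_\Sp$ of degree greater than $k$. The Dirichlet energy of this extension tends to zero as $k\to\infty$, and $Q_U$ is continuous in the Dirichlet seminorm. The inequality therefore passes to the limit.
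\end{proof}

\end{document}
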